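\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\begin{center}
{\large\textbf{On the $L^2$ discrepancy of Davenport's lattice: a short proof}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} discrepancy, symmetrized lattice, continued fraction}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 11K38, 11J70}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
Borda expressed the squared $L^2$ discrepancy of Davenport's symmetrized lattice as a Diophantine sum with error $O(\log^{2d} n \log\log n)$, under the condition $a_k=O(k^d)$ on the partial quotients. A short proof is given, with error $O(\log^{2d} n)$. An orthogonal decomposition of the discrepancy function leads to an exact formula, and a single application of a spacing inequality then bounds the error. The same inequality shortens the evaluation of the Diophantine sum in terms of the $a_k$.
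\end{abstract}

\vspace{5mm}

\noindent\textbf{1. Introduction.} Given a finite set $A\subset[0,1]^2$, write $S_A(x,y)$ for the number of its points in $[0,x)\times[0,y)$. The $L^2$ discrepancy $D(A)\ge 0$ is defined by
\[ D^2(A)=\int_0^1\!\!\!\int_0^1\left(S_A(x,y)-|A|xy\right)^2\,\mathrm{d}x\,\mathrm{d}y . \]
K. Roth [9] proved that $D^2(A)$ is always at least a positive constant times $\log|A|$. H. Davenport [7] showed that this order is attained by the $2n$ points
\begin{equation}\label{A}
A=A(n,\alpha)=\left\{\left(\{\pm j\alpha\},\frac{j}{n}\right):1\le j\le n\right\}
\end{equation}
when the irrational number $\alpha=[a_0;a_1,a_2,\dots]$ has bounded partial quotients. Throughout, $\{t\}$ is the fractional part of $t$, and $\|t\|$ is the distance from $t$ to $\mathbb{Z}$.

B. Borda ([3] Theorem 1) turned Davenport's bound into an asymptotic formula: if $a_k=O(k^d)$ with a fixed $d\ge0$, then as $n\to\infty$,
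\begin{equation}\label{borda}
D^2(A)=\sum_{m=1}^n\frac{1}{4\pi^4m^2\|m\alpha\|^2}+O\left(\log^{2d}n\log\log n\right).
\end{equation}
He later treated arbitrary $\alpha$ with explicit constants ([4] Proposition 7), for the variant of \eqref{A} with $0\le j\le n-1$. That result already removes the factor $\log\log n$ for the variant, and its proof is the simplest route to a formula like \eqref{borda} that we know of in the literature. Exact formulas for Fibonacci and other rational lattices can be found in [2] and [8].

Our aim is a simpler proof of \eqref{borda}. It uses only the Parseval formula and textbook properties of convergents.

\vspace{5mm}

\noindent\textbf{2. The symmetrized lattice.} We number the convergents as in [3], so that $\frac{p_k}{q_k}=[a_0;a_1,\dots,a_{k-1}]$ for $k\ge1$. The following statement contains \eqref{borda}.

\vspace{5mm}

\noindent\textsc{Theorem 1.} \textit{Let $\alpha$ be irrational, let $q_\ell\le n<q_{\ell+1}$, and let $A$ be the set \eqref{A}. Then, with an absolute implied constant,}
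\[ D^2(A)=\sum_{m=1}^n\frac{1}{4\pi^4m^2\|m\alpha\|^2}+O\left(\sum_{k=1}^\infty 2^{-|k-\ell|/4}a_k^2\right). \]
\textit{If $a_k=O(k^d)$ with a fixed $d\ge0$, then the error is $O(\log^{2d}n)$ for $n\ge2$, with an implied constant depending only on $\alpha$.}

\vspace{5mm}

The proofs in [3] and [4] follow Davenport in applying the Parseval formula on horizontal strips. They then meet three kinds of error: cross terms, the tail of the Fourier series, and an oscillating term from the average over the strips. In [3] these require a bound for $\sum 1/\|m\alpha\|$, an exponential sum estimate followed by partial summation, and auxiliary cuts at $n/\log^{3d}n$ and $n\sqrt{\log n}$. In [4] they require the three estimates of Lemma 9 there. These rest on two counting inequalities, the harder of which splits each block $[q_k,q_{k+1})$ into runs of length $q_k$ and examines residue classes modulo $q_k$.

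We simplify this scheme in two ways. First, the cross terms need not be estimated. The discrepancy function is a sum of three orthogonal functions, which gives the exact formula
\begin{equation}\label{exact}
D^2(A)=\frac{13}{36}+\sum_{m=1}^\infty\frac{w(m\alpha)}{4\pi^2m^2\sin^2(\pi m\alpha)} ,
\end{equation}
where for $2t\notin\mathbb{Z}$ we put
\begin{equation}\label{w}
w(t)=\frac2n\sum_{r=0}^{n-1}\sin^2\left((2r+1)\pi t\right)=1-\frac{\sin(4\pi nt)}{2n\sin(2\pi t)} .
\end{equation}
Second, the tail and the oscillating term are covered by the same estimate. We regard $w(m\alpha)$ as an approximation to the sharp cutoff $m\le n$, and bound the difference by a small positive or negative power of $n\|m\alpha\|$. The resulting sums are controlled by the spacing of the points $m\alpha$ alone, that is, by the easier of the two counting inequalities in [4]. No auxiliary cut or residue class appears.

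Apart from Davenport's strips, we keep from [3] and [4] the trigonometric identity in \eqref{w}, the passage from $\sin(\pi t)$ to $\pi\|t\|$, and the customary grouping of frequencies between consecutive $q_k$. Similar averaged kernels occur in the study of the variance of ergodic sums, see e.g.\ [6].

\vspace{5mm}

\noindent\textbf{3. The Diophantine sum.} Two evaluations of the main term are available. For each quadratic irrational $\alpha$, J. Beck ([1] Proposition 3.2) found a constant $c(\alpha)>0$ such that
\begin{equation}\label{beck}
\sum_{m=1}^n\frac{1}{4\pi^4m^2\|m\alpha\|^2}=c(\alpha)\log n+O(1),
\end{equation}
the implied constant depending on $\alpha$. For large partial quotients one uses instead the next theorem, due to Borda ([3] Theorem 3 and its proof). It plays no part in the proof of Theorem 1. We include it because the spacing inequality shortens its proof as well.

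\vspace{5mm}

\noindent\textsc{Theorem 2.} \textit{Let $\alpha$ be real, let $q_\ell$ be one of its convergent denominators, and let $p>1$. Put $C_p=6^p\frac{4p^2}{(p-1)^2}$, and define $U,V\ge0$ by}
\[ U^p=\sum_{0<m<q_\ell}\frac{1}{m^p\|m\alpha\|^p},\qquad V^p=\zeta(2p)\sum_{0<k<\ell}a_k^p , \]
\textit{where $\zeta$ is the Riemann zeta function. Then}
\[ |U^p-V^p|\le C_p\sum_{0<k<\ell}a_k^{p-1}\qquad\textit{and}\qquad |U-V|\le C_p\,\ell^{1/p}. \]

\vspace{5mm}

As in [3], the main term comes from the multiples of the $q_k$, and the other terms are compared with those for the rational number $\frac{p_k}{q_k}$. Our change is to discard the range $q_{k+1}/2\le m<q_{k+1}$ beforehand. This removes both the exceptional residue class and the initial blocks that are treated separately in [3].

\vspace{5mm}

\noindent\textbf{4. Conclusions.} Both parts of Corollary 4 in [3] now follow, without the factor $\log\log n$. For the variant of \eqref{A} mentioned above, part (i) is contained in Theorem 2 of [4].

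\vspace{5mm}

\noindent\textsc{Corollary 3.} \textit{Let $\alpha$ be irrational, let $n\ge2$, and let $A$ be the set \eqref{A}. The following hold with implied constants depending only on $\alpha$.}

\begin{enumerate}
\item[(i)] \textit{For a quadratic $\alpha$ we have $D^2(A)=c(\alpha)\log n+O(1)$.}
\item[(ii)] \textit{If $a_k=O(k^d)$ with a fixed $d\ge0$, and $q_\ell\le n<q_{\ell+1}$, then}
\[ D^2(A)=\frac{1}{360}\sum_{k=1}^\ell a_k^2+O\left(\log^{d+1}n+\log^{2d}n\right). \]
\end{enumerate}

Indeed, (i) is Theorem 1 with $d=0$ together with \eqref{beck}. For (ii), the main term of Theorem 1 lies between the corresponding sums over $m<q_\ell$ and $m<q_{\ell+1}$. Since $\zeta(4)/(4\pi^4)=1/360$, Theorem 2 with $p=2$ shows that both equal $\frac1{360}\sum_{k=1}^{\ell}a_k^2+O(a_\ell^2+\sum_{k=1}^{\ell}a_k)$, and here $\ell=O(\log n)$.

\vspace{5mm}

\noindent\textbf{5. The proofs of the theorems.} All the arithmetic we need is collected in one classical proposition. Set $q_0=0$ and $\delta_k=|q_k\alpha-p_k|$, and recall that $q_1=1$ and $\gcd(p_k,q_k)=1$.

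\vspace{5mm}

\noindent\textsc{Proposition 4.} \textit{Let $\alpha$ be real, and let $k\ge1$ be such that $a_k$ is defined.}

\begin{enumerate}
\item[(i)] \textit{$q_{k+1}=a_kq_k+q_{k-1}$. Hence $2q_{k-1}\le q_{k+1}\le2a_kq_k$, and $q_j/q_k=O(2^{-(k-j)/2})$ for $1\le j\le k$.}
\item[(ii)] \textit{$\frac{1}{q_{k+1}+q_k}\le\delta_k\le\frac{1}{q_{k+1}}$, and $\|m\alpha\|\ge\delta_k$ for $0<m<q_{k+1}$.}
\item[(iii)] \textit{(The spacing inequality.) For every real $p>1$,}
\[ \sum_{0<m<q_{k+1}}\frac{1}{\|m\alpha\|^p}\le2\zeta(p)\,(2q_{k+1})^p . \]
\end{enumerate}

\noindent\textbf{Proof:} Parts (i) and (ii) are the recurrence and the best approximation property of convergents, see [5] Chapter I. For (iii), reduce the numbers $m\alpha$, $0\le m<q_{k+1}$, modulo 1 to $\left[-\frac12,\frac12\right)$. One of the points obtained is $0$, and by (ii) any two are at least $\frac{1}{2q_{k+1}}$ apart. So the $j$th point on either side of $0$ has absolute value at least $\frac{j}{2q_{k+1}}$, and we sum over $j$.

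\begin{flushright}
$\square$
\end{flushright}

\noindent\textbf{Proof of Theorem 1:} We begin with \eqref{exact}. Let
\[ \psi(t)=\{t\}-\frac12,\qquad F_r(x)=\sum_{j=-r}^r\psi(x+j\alpha), \]
and let $\chi_I$ be the indicator function of $I$. For distinct $u,x\in(0,1)$ we have $\chi_{[0,x)}(u)=x-u+\frac12-\psi(x-u)$. Sum this over $u=\{\pm j\alpha\}$, $1\le j\le r$, using $\{j\alpha\}+\{-j\alpha\}=1$. Almost everywhere on the strip $\frac rn<y<\frac{r+1}{n}$, where $0\le r<n$, we get $S_A(x,y)=2rx-F_r(x)+\psi(x)$, that is,
\[ 2nxy-S_A(x,y)=F_r(x)+\frac12+2x\,\psi(ny). \]
The three terms on the right are orthogonal on the strip: the third has mean zero in $y$ while the first two do not depend on $y$, and $F_r$ has mean zero in $x$. Since $\int_0^1\psi^2=\frac1{12}$, it follows that
\[ D^2(A)=\frac1n\sum_{r=0}^{n-1}\int_0^1F_r(x)^2\,\mathrm{d}x+\frac14+\frac19 . \]
For $m\ne0$ the $m$th Fourier coefficient of $F_r$ is
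\[ -\frac{1}{2\pi im}\sum_{j=-r}^re^{2\pi ijm\alpha}=-\frac{\sin\left((2r+1)\pi m\alpha\right)}{2\pi im\sin(\pi m\alpha)}, \]
so the Parseval formula gives \eqref{exact}.

Both $w(t)$ and $\sin^{-2}(\pi t)-(\pi\|t\|)^{-2}$ are bounded by absolute constants. At a cost of $O(\sum m^{-2})=O(1)$ we may therefore replace $\sin^2(\pi m\alpha)$ by $\pi^2\|m\alpha\|^2$ in \eqref{exact}, and disregard all $m$ with $\|m\alpha\|>\frac14$, there and in the main term. Thus
\begin{equation}\label{diff}
D^2(A)-\sum_{m=1}^n\frac{1}{4\pi^4m^2\|m\alpha\|^2}=\sum_{\substack{m\ge1\\ \|m\alpha\|\le1/4}}\frac{w(m\alpha)-\chi_{[1,n]}(m)}{4\pi^4m^2\|m\alpha\|^2}+O(1).
\end{equation}

Let $0<\|t\|\le\frac14$, so that $|\sin(2\pi t)|\ge4\|t\|$. The two expressions in \eqref{w} show, respectively, that
\begin{gather*}
0\le w(t)\le2\min\left\{1,(2\pi n\|t\|)^2\right\}=O\left((n\|t\|)^{1/2}\right),\\
|w(t)-1|\le\min\left\{1,(8n\|t\|)^{-1}\right\}=O\left((n\|t\|)^{-1/2}\right).
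\end{gather*}
Consider the block $q_k\le m<q_{k+1}$ on the right of \eqref{diff}. All its elements satisfy $m\le n$ if $k<\ell$, and $m>n$ if $k>\ell$. The numerators in the block are therefore $O\left((n\|m\alpha\|)^s\right)$, where $s=-\frac12$, $0$ or $\frac12$ according as $k<\ell$, $k=\ell$ or $k>\ell$. By Proposition 4 (iii) with $p=2-s\ge\frac32$, the block contributes
\[ O\Bigg(\frac{n^s}{q_k^2}\sum_{0<m<q_{k+1}}\frac{1}{\|m\alpha\|^{2-s}}\Bigg)=O\left(\frac{q_{k+1}^2}{q_k^2}\left(\frac{n}{q_{k+1}}\right)^s\right)=O\left(2^{-|k-\ell|/4}a_k^2\right). \]
The last step uses Proposition 4 (i), with $n\ge q_\ell$ for $k<\ell$ and $n<q_{\ell+1}$ for $k>\ell$. Summing over $k$ proves the first claim, as the $O(1)$ in \eqref{diff} is absorbed by the term $k=\ell$.

If $a_k=O(k^d)$, then $k\le\ell\,(1+|k-\ell|)$ shows that the error is $O(\ell^{2d})$. Finally, $\ell=O(\log n)$ by Proposition 4 (i).

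\begin{flushright}
$\square$
\end{flushright}

\noindent\textbf{Proof of Theorem 2:} We may assume $\ell\ge2$. Fix $0<k<\ell$, and write $q=q_k$, $Q=q_{k+1}$ and $\lambda=\frac{1}{q\delta_k}$. Proposition 4 (i), (ii) give $a_k\le\lambda\le a_k+2$ and $\lambda\le2Q/q$. We evaluate the part of $U^p$ with $q\le m<Q$.

By Proposition 4 (iii), the terms with $m\ge Q/2$ contribute at most $2\cdot4^p\zeta(p)$. The other terms satisfy
\[ \left|m\alpha-\frac{mp_k}{q}\right|=\frac{m\delta_k}{q}<\frac{1}{2q}. \]
Those with $q\nmid m$ thus have $\|m\alpha\|\ge\frac12\|mp_k/q\|$. On each range $bq<m<(b+1)q$ the residues of $mp_k$ modulo $q$ are distinct and nonzero, so these terms contribute at most
\[ \sum_{b=1}^\infty\frac{2^p}{(bq)^p}\sum_{0<j<q}\frac{1}{\|j/q\|^p}\le2^{p+1}\zeta(p)^2 . \]
For $m=bq<Q/2$ we have $\|m\alpha\|=b\delta_k$, and the term equals $\lambda^pb^{-2p}$. Summed over all $b\ge1$, this would give $\zeta(2p)\lambda^p$. The missing $b$ satisfy $b\ge\frac{Q}{2q}\ge\frac\lambda4$, hence $\lambda^pb^{-2p}\le4^pb^{-p}$, and they account for at most $4^p\zeta(p)$.

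By convexity $(1+2x)^p\le1+3^px$ on $[0,1]$, and $x=1/a_k$ gives $0\le\lambda^p-a_k^p\le3^pa_k^{p-1}$. Altogether,
\begin{align*}
\Bigg|\sum_{q\le m<Q}\frac{1}{m^p\|m\alpha\|^p}-\zeta(2p)a_k^p\Bigg|&\le3\cdot4^p\zeta(p)+2^{p+1}\zeta(p)^2+3^p\zeta(2p)a_k^{p-1}\\
&\le4\cdot6^p\zeta(p)^2a_k^{p-1}\le C_p\,a_k^{p-1},
\end{align*}
because $\zeta(p)\le\frac{p}{p-1}$. Summation over $k$ proves the first inequality. The second follows from it as in [3], by H\"older's inequality:
\[ |U-V|\,V^{p-1}\le|U^p-V^p|\le C_p\sum_{0<k<\ell}a_k^{p-1}\le C_p\,\ell^{1/p}\,V^{p-1}. \]

\begin{flushright}
$\square$
\end{flushright}

\vspace{5mm}

\noindent\textbf{References}

\begin{enumerate}
\item[{[1]}] J. Beck. \textit{Probabilistic Diophantine approximation. Randomness in lattice point counting.} Springer Monographs in Mathematics. Springer, Cham, 2014.

\item[{[2]}] D. Bilyk, V. N. Temlyakov, R. Yu. \textit{Fibonacci sets and symmetrization in discrepancy theory.} J. Complexity 28 (2012), 18--36.

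\item[{[3]}] B. Borda. \textit{On the theorem of Davenport and generalized Dedekind sums.} arXiv:1606.07946 (2016).

\item[{[4]}] B. Borda. \textit{Optimal and typical $L^2$ discrepancy of 2-dimensional lattices.} arXiv:2112.01802 (2021).

\item[{[5]}] J. W. S. Cassels. \textit{An introduction to Diophantine approximation.} Cambridge University Press, 1957.

\item[{[6]}] J.-P. Conze, S. Isola, S. Le Borgne. \textit{Diffuse behaviour of ergodic sums over rotations.} arXiv:1705.10550 (2017).

\item[{[7]}] H. Davenport. \textit{Note on irregularities of distribution.} Mathematika 3 (1956), 131--135.

\item[{[8]}] A. Hinrichs, R. Kritzinger, F. Pillichshammer. \textit{Extreme and periodic $L_2$ discrepancy of plane point sets.} Acta Arith. 199 (2021), 163--198.

\item[{[9]}] K. F. Roth. \textit{On irregularities of distribution.} Mathematika 1 (1954), 73--79.
\end{enumerate}

\end{document}
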